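\documentclass[prl,aps,onecolumn]{revtex4}

\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Exact Criterion for the Splitting of a Vortex in an Attractive
Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A singly quantized vortex in a two-dimensional harmonically trapped
attractive condensate is proved to have a growing quadrupole mode if and
only if some quadrupole perturbation of zero Bogoliubov norm lowers its
energy.
This mode is unique and exists at every strength of interaction from
$|g| = 8.7$ up to the monopole collapse.
It also makes the vortex nonlinearly unstable.
\end{abstract}

\maketitle

A vortex in a trapped attractive Bose-Einstein condensate (BEC) can be
destroyed in two ways: the ring of atoms can shrink onto its axis, or it can
break into fragments.
Saito and Ueda~\cite{SU} found by numerical diagonalization that the breakup
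comes first.
In two dimensions (2D), a quadrupole frequency becomes complex when the
dimensionless strength of interaction $|g|$ passes $7.79$.
Their Gaussian approximation gives $9.2$, with no control of the error.
Mihalache {\it et al.}~\cite{Mihalache} confirmed the threshold and found
instability at all the stronger couplings they computed, with monopole
collapse at $|g_M| \simeq 24.1$.
Suchorowski {\it et al.}~\cite{Suchorowski} recently included
beyond-mean-field corrections, and observed that energy minimization among
states of odd parity departs from the vortex at the Bogoliubov threshold.
These results are numerical or approximate.
The closest theorem known to us, due to Mizumachi~\cite{Mizumachi}, concerns
untrapped vortices of sufficiently large charge.

The obstacle to a proof is that a perturbation of negative energy need not
grow.
Two modes that have collided can return to the real axis, as happens
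repeatedly for a doubly quantized vortex in a repulsive
BEC~\cite{Pu,Kollar}.
In this Letter, we prove that the quadrupole mode of the attractive vortex is
never stable while its energy can be lowered at zero Bogoliubov norm.
The stability problem thereby reduces exactly to a minimization, and one
trial function establishes the instability all the way to the collapse.
No numerical input is used.

We start from the 2D Gross-Pitaevskii (GP) equation of Ref.~\cite{SU}.
With length in units of the oscillator length and time in units of
$2/\omega_\perp$, where $\omega_\perp$ is the trap frequency, it reads
\begin{equation} \label{GP}
i\partial_t\psi = (-\nabla^2 + r^2 - \gamma|\psi|^2)\psi, \qquad
\|\psi\| = 1, \qquad \gamma \equiv -2g > 0 .
\end{equation}
Integrals, scalar products $(\cdot,\cdot)$, and norms refer to the plane
unless a measure is shown.
For radial $f$ we put $K_m[f] \equiv \|f'\|^2 + m^2\|f/r\|^2$.
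The vortex is $\psi_0 = \varphi(r)e^{i\theta}$, where $\varphi$ is any
nonnegative minimizer of
$K_1[\varphi] + \|r\varphi\|^2 - (\gamma/2)\int\varphi^4$ with
$\|\varphi\| = 1$.
A minimizer exists for
$\gamma < \gamma_M \equiv 2|g_M| \equiv \inf 2K_1[f]\|f\|^2/\int|f|^4$, while
the energy is unbounded below for $\gamma > \gamma_M$.
We assume $\gamma < \gamma_M$ throughout.
By standard arguments $\psi_0$ is smooth and rapidly decreasing,
$\varphi > 0$ for $r > 0$, and $L\varphi = 0$, where
\begin{equation}
L \equiv -\partial_r^2 - r^{-1}\partial_r + r^{-2} + r^2 - \mu - n \geq 0,
\qquad n \equiv \gamma\varphi^2 ,
\end{equation}
and $\mu$ is the chemical potential.
We write $\langle F\rangle \equiv \int F\varphi^2$ and
$\rho \equiv \langle r^2\rangle$.

Consider $\psi = e^{i\theta - i\mu t}[\varphi + ue^{i(\ell\theta - \omega t)}
+ v^*e^{-i(\ell\theta - \omega^* t)}]$.
In the quadrupole channel $\ell = 2$, the Bogoliubov-de Gennes equations are
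\begin{equation} \label{BdG}
(L + T)u - n(u + v) = \omega u, \qquad Lv - n(u + v) = -\omega v,
\qquad T \equiv 8/r^2 ,
\end{equation}
or ${\cal H}w = \omega\sigma_3w$ for $w = (u,v)$.
The energy and the Bogoliubov norm of a perturbation are
\begin{equation}
H[w] = (u,(L + T)u) + (v,Lv) - \int n|u + v|^2, \qquad
\sigma[w] = \|u\|^2 - \|v\|^2 .
\end{equation}
Every solution satisfies $H = \omega\sigma$, so that $H = \sigma = 0$ when
$\omega$ is not real.
We define
\begin{equation}
\Gamma \equiv \inf\{H[w] : \|u\| = \|v\| = 1\} .
\end{equation}
Our results are the following.
\begin{enumerate}
\item[(i)] Equation~(\ref{BdG}) has a nonreal frequency if and only if
$\Gamma < 0$.
There is then exactly one pair $\omega,\omega^*$, and it is algebraically
simple.
If $\Gamma \geq 0$, all frequencies with $\ell = 0$ or $|\ell| \geq 2$ are
real.
\item[(ii)] We have $\Gamma < 0$ for $8.7 \leq |g| < |g_M|$, and
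$\Gamma > 0$ for $|g| \leq 4$. Moreover, $|g_M| > 20.5$.
\item[(iii)] If $\rho \leq 1$, which holds for $|g| \geq 6\pi$, then
$|{\rm Im}\,\omega| > 1/\rho$.
The growth rate thus exceeds $\omega_\perp/(2\rho)$.
\item[(iv)] If $\Gamma < 0$, there is an $\epsilon > 0$ such that solutions
of Eq.~(\ref{GP}) starting arbitrarily close to $\psi_0$ reach $L^2$ distance
$\epsilon$ from all states of the form $f(r)e^{i\theta}$.
\end{enumerate}

We first collect some exact properties of the profile.
Let $k \equiv K_1[\varphi]$, $P \equiv \langle r^{-2}\rangle$,
$I_j \equiv \langle r^jn\rangle$, and $I \equiv I_0$.
With $L_+ \equiv L - 2n$ and $\zeta \equiv \varphi + r\varphi'$, the scaling
structure of the 2D GP equation~\cite{PR} gives
\begin{equation} \label{alg}
L(r^2\varphi) = -4\zeta, \qquad L_+\varphi = -2n\varphi, \qquad
L_+\zeta = (2\mu - 4r^2)\varphi .
\end{equation}
Integration by parts gives $(\varphi,\zeta) = (r^2n\varphi,\zeta) = 0$,
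$(r^2\varphi,\zeta) = -\rho$, and $(n\varphi,\zeta) = I/2$.
Hence $2\mu - 4\rho = -I$.
Together with $\mu = k + \rho - I$, this yields $I = 2(k - \rho)$ and
$\mu = 3\rho - k$, and the minimum energy equals $2\rho$.
It is convenient to introduce
\begin{equation}
X \equiv k\rho, \quad Y \equiv P\rho, \quad d \equiv 4 - \rho^2, \quad
\xi \equiv X - 4, \quad D \equiv d + \xi = I\rho/2 .
\end{equation}
The trial functions $re^{-\beta r^2}$ give $\gamma_M \leq 16\pi$ and
$2\rho \leq 4(1 - \gamma/16\pi)^{1/2}$.
Minimizing $\|\varphi' - c\varphi/r + \beta r\varphi\|^2$ over $\beta$ gives
$X + (c^2 - 1)Y \geq (1 + c)^2$ for all real $c$.
Taking $c = 1$, $\sqrt2$, and $\infty$, we obtain
\begin{equation} \label{basic}
d \geq \gamma/4\pi, \qquad \xi \geq 0, \qquad X + Y \geq 3 + 2\sqrt2,
\qquad X \geq Y \geq 1 .
\end{equation}

Our main tool is the inequality
\begin{equation} \label{gap}
(a,L_+a) \geq 0, \qquad 16|(a,b)|^2 \leq (a,L_+a)(b,Lb)
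\qquad \mbox{whenever } (\varphi,a) = 0 .
\end{equation}
It expresses that no radial excitation lies below the breathing mode at
$\omega = 4$.
To prove it, put $h \equiv r\varphi'/\varphi$, which obeys
$rh' = 1 - h^2 + r^4 - \mu r^2 - r^2n$, and define
\begin{equation}
\Pi \equiv -rh' - \tfrac12r^2n + \tfrac23h + \tfrac29, \qquad
S \equiv \frac{16}{9r^2} + \mu - 4r^2 .
\end{equation}
Direct differentiation gives
\begin{equation} \label{Poho}
(r^{-2/3}\varphi^2\Pi)' = \tfrac23r^{1/3}\varphi^2S .
\end{equation}
This is a generalized Pohozaev identity of the type used in uniqueness
proofs~\cite{Yanagida,Shioji}.
The function $r^{-2/3}\varphi^2\Pi$ vanishes at $0$ and $\infty$, and $S$
changes sign once, from positive to negative.
Therefore $\Pi > 0$ and $\langle r^{-2/3}S\rangle = 0$.

By density, and by separating real and imaginary parts, it suffices to
evaluate $(a,L_+a)$ for smooth real $a$ of compact support in $(0,\infty)$.
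We describe $a$ by a radial displacement $r\eta$, defined through
$r^2\varphi^2\eta/2 = \int_0^r a\varphi\,r\,dr$.
Since $(\varphi,a) = 0$, the function $\eta$ also has compact support, and
$a = \eta\zeta + \varphi y/2$ with $y \equiv r\eta'$.
Expanding, we find
\begin{equation}
(a,L_+a) = \int(\eta^2\zeta + \varphi y\eta)L_+\zeta
+ \int\left[\frac{\zeta^2y^2}{r^2} - \frac{2\varphi\zeta'y^2}{r}
- \frac{\varphi\zeta yy'}{r} + \frac{\varphi^2y'^2}{4}
- \frac{n\varphi^2y^2}{2}\right] .
\end{equation}
In the first integral we use Eq.~(\ref{alg}) and
$\varphi(\eta^2\zeta + \varphi y\eta) = (r^2\varphi^2\eta^2)'/2r$.
Integrating by parts there and in the $yy'$ term yields
\begin{equation}
(a,L_+a) = \int\varphi^2\left[4r^2\eta^2 + \frac{y'^2}{4}
+ \frac{Cy^2}{r^2}\right], \qquad
C = 1 + h - \tfrac32rh' - \tfrac12r^2n .
\end{equation}
Now $C = \frac32\Pi + \frac23 + \frac14r^2n > 0$, so that
$(a,L_+a) \geq 4\|r\varphi\eta\|^2$.
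On the other hand, $(b,Lb) = \|\varphi(b/\varphi)'\|^2$ and
$(a,b) = -\frac12(r\varphi\eta,\varphi(b/\varphi)')$.
The Schwarz inequality gives Eq.~(\ref{gap}).

For general $a$ and $b$ we define
\begin{equation}
M \equiv (\varphi,a), \quad J \equiv (n\varphi,a), \quad
Z \equiv ((r^2 - \rho)\varphi,a), \quad B \equiv (\zeta,b) .
\end{equation}
We apply Eq.~(\ref{gap}) to the pairs $(a - M\varphi,r^2\varphi)$ and
$(\zeta,b)$.
Since $(r^2\varphi,Lr^2\varphi) = (\zeta,L_+\zeta) = 4\rho$, this gives
\begin{equation} \label{lower}
(a,L_+a) \geq 2I|M|^2 - 4{\rm Re}(M^*J) + 4|Z|^2/\rho, \qquad
(b,Lb) \geq 4|B|^2/\rho .
\end{equation}

We next show that the shape of the ring is restricted by
\begin{equation} \label{Y}
Y < 8/3 \quad \mbox{always}, \qquad Y < 2.3 \quad \mbox{if } \rho \leq 1 .
\end{equation}
This will follow from two inequalities between moments.
For the first, let $V \equiv \langle r^4\rangle - \rho^2$.
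The relations $(r^2\varphi,L_+\zeta) = -4\|\zeta\|^2$ and
$(r^2\varphi,L\varphi) = 0$ give $\|\zeta\|^2 = V + D/2$ and
$I_2 = 2V + 3D/2 - \rho^2$.
From $((r^2 - \rho)\varphi,\zeta) = -\rho$ we get
$V(V + D/2) \geq \rho^2$, and hence
$I_2 \geq D - \rho^2 + (D^2/4 + 4\rho^2)^{1/2}$.
We bound this convex function of $D$ below by its tangent at $D = d$.
To bound $I_2$ above, note that Eq.~(\ref{lower}) implies
$(a,L_+a) \geq -2|J|^2/I$.
For $a = r\varphi$ this reads $1 - 2I_2 \geq -2I_1^2/I$.
We also use the inequality~\cite{Nagy}
\begin{equation} \label{Nagy}
\int|F|^4dx \leq \frac{1}{\sqrt3}\left(\int|F'|^2dx\right)^{1/2}
\left(\int|F|^2dx\right)^{3/2}
\end{equation}
on the line.
For $F = \sqrt{2\pi r}\,\varphi$, extended by zero, it gives
$I_1^2 \leq \gamma^2(k - 3P/4)/12\pi^2$.
With $\gamma \leq 4\pi d$ we arrive at
\begin{equation} \label{mom1}
\frac{3d}{2} + \frac{12 + \rho^2}{8 + 2\rho^2}\,\xi \leq I_2
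\leq \frac12 + \frac{I_1^2}{I}
\leq \frac12 + \frac{2d^2}{3}\,\frac{4 + \xi - 3Y/4}{d + \xi} .
\end{equation}
The coefficient of $\xi$ on the left is at least
$\max(1,\frac32 - \frac14\rho^2)$.

The second inequality is a Cram\'er-Rao bound.
Let ${\sf E}$ denote the mean with weight $r^{-2/3}\varphi^2/W$, where
$W \equiv \langle r^{-2/3}\rangle$, so that ${\sf E}S = 0$.
In the variable $\tau = r^{2/3}$, the probability density is proportional to
$F^2$ with $F = r^{1/3}\varphi$.
Let $\Theta(\tau)$ be a primitive of $(-dS/d\tau)^{1/2}$.
The Schwarz inequality gives
$(\tau_1 - \tau_2)[S(\tau_2) - S(\tau_1)] \geq
[\Theta(\tau_1) - \Theta(\tau_2)]^2$.
Averaging over independent $\tau_1$ and $\tau_2$, we obtain
$-{\sf E}(\tau S) \geq {\rm Var}\,\Theta$.
Integration by parts and the Schwarz inequality give
$({\sf E}\Theta_\tau)^2 \leq {\rm Var}\,\Theta\;{\sf E}(2F_\tau/F)^2$.
The three means are
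\begin{equation}
-W{\sf E}(\tau S) = k + \rho - \frac{16P}{9}, \quad
W{\sf E}(2F_\tau/F)^2 = 9k - 8P, \quad
W{\sf E}\Theta_\tau = \left\langle\sqrt{\frac{16}{3r^4} + 12}\right\rangle .
\end{equation}
By Jensen's inequality the last is at least $(16P^2/3 + 12)^{1/2}$.
Thus $(k + \rho - 16P/9)(9k - 8P) \geq 16P^2/3 + 12$, or
\begin{equation} \label{mom2}
(9X - 20Y)(9X - 4Y) + 9\rho^2(9X - 8Y - 12) \geq 0 .
\end{equation}
If $9X < 20Y$, we divide by $9X - 4Y$, which lies between $0$ and $16Y$, and
find
\begin{equation} \label{mom3}
X \geq \tfrac{20}{9}Y - \tfrac34(1 - 1/Y)\rho^2 .
\end{equation}
This bound holds trivially if $9X \geq 20Y$.

Suppose now that $Y \geq 8/3$.
The left side of Eq.~(\ref{mom2}) decreases with $Y$ for $Y \leq X$.
Replacing $Y$ by $8/3$ and $\rho^2$ by $4$ gives
$81X^2 - 252X \geq 5680/9$, and so $\xi > 3/4$.
Equation~(\ref{mom1}) gives
\begin{equation}
3d/2 + \xi \leq 1/2 + (2d^2/3)(2 + \xi)/(d + \xi) .
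\end{equation}
For $\xi \geq 3/4$ and $d \leq 4$, the right side has slope less than $1$ in
$\xi$, so the inequality must also hold at $\xi = 3/4$.
There it reads $d^2/3 \geq 11d/8 + 3/16$, which is false for $0 < d \leq 4$.

Suppose next that $\rho \leq 1$ and $Y \geq 2.3$.
Equation~(\ref{mom3}) gives $\xi \geq \xi_0 \equiv 1.1 - 0.425\rho^2$, and
Eq.~(\ref{mom1}) gives
\begin{equation}
3d/2 + (3/2 - \rho^2/4)\xi \leq 1/2 + (2d^2/3)(2.275 + \xi)/(d + \xi) .
\end{equation}
The slope in $\xi$ is at least $1.25$ on the left and at most $1.15$ on the
right, so this must also hold at $\xi = \xi_0$.
However, the left side minus the right side, multiplied by $d + \xi_0$, is
then at least $0.465 + 0.04\rho^2 - 0.54\rho^4 + 0.13\rho^6$.
This polynomial is concave in $\rho^2$ on $[0,1]$ and positive at both ends.
The two contradictions prove Eq.~(\ref{Y}).

We now return to the quadrupole channel and show that
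\begin{equation} \label{claim}
H[w] > 0 \quad \mbox{for every mode with real } \omega < 0
\mbox{ or } \omega > 4 .
\end{equation}
In terms of $a = u + v$ and $b = u - v$, we have $\sigma = {\rm Re}(a,b)$ and
\begin{equation} \label{Hab}
H = (u,Tu) + \tfrac12(a,L_+a) + \tfrac12(b,Lb) .
\end{equation}
Equation~(\ref{gap}) therefore implies, for any $w \neq 0$,
\begin{equation} \label{hyper}
H[w] - \omega\sigma[w] > 0 \qquad \mbox{if } M = 0 \mbox{ and }
0 \leq \omega \leq 4 .
\end{equation}
Strictness comes from $(u,Tu)$ if $u \neq 0$.
If $u = 0$, it comes from $(v,Lv) > 0$, since $v$ is then orthogonal to
$\varphi$.
In particular $H > 0$ when $M = 0$, so we need only consider modes normalized
by $M = 1$.
We allow $\omega$ to be complex.

Equation~(\ref{BdG}) becomes $Lb + Tu = \omega a$ and $L_+a + Tu = \omega b$.
We project the first on $\varphi$ and $(r^2 - \rho)\varphi$, and the second
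on $\varphi$ and $\zeta$:
\begin{equation}
\begin{array}{ll}
(T\varphi,u) = \omega, \qquad &
\omega Z = -4B + (T(r^2 - \rho)\varphi,u), \\[2pt]
J = \omega[1 - (\varphi,u)], \qquad &
\omega B = -I - 4Z + (T\zeta,u) .
\end{array}
\end{equation}
The equations on the right give the response of the breathing mode to $u$,
\begin{equation}
(\omega - 4)(Z - B) = I - (\rho + 1)\omega + (T(r^2\varphi - r\varphi'),u) .
\end{equation}
We insert Eq.~(\ref{lower}) into Eq.~(\ref{Hab}) and use, for any real
$\lambda$,
\begin{equation}
2(|Z|^2 + |B|^2)/\rho \geq |Z - B|^2/\rho \geq
-2\lambda{\rm Re}[(\omega - 4)(Z - B)] - \lambda^2\rho|\omega - 4|^2 .
\end{equation}
Adding $2A\,{\rm Re}[\omega - (T\varphi,u)] = 0$ with $A$ real, we find
\begin{equation}
H \geq (u,Tu) + 2{\rm Re}\int T\chi u + (1 - 2\lambda)I
+ 2[A - 1 + \lambda(\rho + 1)]{\rm Re}\,\omega
- \lambda^2\rho|\omega - 4|^2 ,
\end{equation}
where $\chi \equiv cr^2\varphi + \lambda r\varphi' - A\varphi$ and
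$c \equiv \omega/8 - \lambda$.
The first two terms are at least
\begin{equation}
-(\chi,T\chi) = -8[|c|^2\rho + \lambda^2(k - P) + A^2P
- 2(\lambda + A){\rm Re}\,c] .
\end{equation}
With the choice $A = ({\rm Re}\,\omega - 4\lambda)/4P$ and the notation
$\Omega \equiv \rho\,{\rm Re}\,\omega$, the result is
\begin{equation} \label{master}
\rho H \geq G_\lambda
- (\tfrac18 + \lambda^2)(\rho\,{\rm Im}\,\omega)^2 ,
\end{equation}
where
\begin{eqnarray}
G_\lambda & \equiv & 2(1 - 2\lambda)D
- 2(1 - 2\lambda - 2\lambda\rho)\Omega - \frac{\Omega^2}{8}
- \lambda^2(\Omega - 4\rho)^2 \nonumber \\
& & {} - 8\lambda^2(X - Y + \rho^2 + 2\rho)
+ \frac{(\Omega - 4\lambda\rho)^2}{2Y} .
\end{eqnarray}

Three choices of $\lambda$ complete the proof of Eq.~(\ref{claim}).
For $\Omega < 0$ we have
$G_0 = 2D - 2\Omega + (1/2Y - 1/8)\Omega^2 > 0$, because $Y < 4$.

For $\rho \geq 1$ and $\Omega > 4\rho$, the bound $Y < 8/3$ gives
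\begin{equation}
G_{1/4} \geq \frac{X + Y}{2} - \rho - \frac{37}{16}\rho^2
+ \left(\frac{9\rho}{8} - 1\right)\Omega
\geq \frac{X + Y}{2} - 5\rho + \frac{35}{16}\rho^2
\geq \frac{3 + 2\sqrt2}{2} - \frac{20}{7} > 0 .
\end{equation}

For $\rho \leq 1$ and any real $\Omega$, we put $s \equiv \Omega - 0.4\rho$
and obtain
\begin{equation}
G_{1/10} = 1.52X + 0.08Y + \left(\frac{1}{2Y} - 0.135\right)s^2
- (1.6 - 0.372\rho)s - 0.8\rho - 1.6696\rho^2 .
\end{equation}
Let $Y_* \equiv \max(Y,1.8)$, which is less than $2.3$.
Then $1.52X + 0.08Y \geq 3.45Y_* - 0.66\rho^2$.
This follows from Eq.~(\ref{basic}) if $Y \leq 1.8$, and from
Eq.~(\ref{mom3}) otherwise.
Replacing $1/2Y$ by $1/2Y_*$ and minimizing over $s$ yields
\begin{equation}
G_{1/10} \geq 3.45Y_* - \frac{(1.6 - 0.372\rho)^2Y_*}{2 - 0.54Y_*}
- 0.8\rho - 2.33\rho^2 .
\end{equation}
The right side is concave in $Y_*$.
It exceeds $1.72 + 1.28\rho - 2.58\rho^2$ at $Y_* = 1.8$, and
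$0.16 + 2.81\rho - 2.75\rho^2$ at $Y_* = 2.3$.
Hence
\begin{equation} \label{G016}
G_{1/10} > 0.16 \qquad (\rho \leq 1),
\end{equation}
and Eq.~(\ref{claim}) is proved.

We can now prove statement (i).
Let $\Gamma < 0$, and choose $w_-$ with $\sigma[w_-] = 0$ and $H[w_-] < 0$.
If there were a mode $w$ with $0 \leq \omega \leq 4$, it would lie in the
kernel of the form $H - \omega\sigma$.
That form would then be nonpositive on the plane spanned by $w$ and $w_-$.
This plane contains a nonzero vector with $M = 0$, contradicting
Eq.~(\ref{hyper}).
Combined with Eq.~(\ref{claim}), this shows that every mode of real
frequency has $H > 0$.
It also shows that ${\cal H}$, which has discrete spectrum, is invertible and
has exactly one negative eigenvalue.

The space of perturbations of finite energy, with the indefinite product
$(w_1,{\cal H}w_2)$, is thus a Pontryagin space with one negative square.
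Pontryagin's theorem states that every bounded self-adjoint operator on such
a space has an eigenvector of nonpositive square~\cite{Pontryagin} (see
Ref.~\cite{Chugunova} for its use in stability problems).
We apply it to the injective operator ${\cal H}^{-1}\sigma_3$ and obtain a
mode with $H \leq 0$.
Its frequency cannot be real.
Moreover, $H$ vanishes identically on the span of the generalized
eigenvectors with ${\rm Im}\,\omega > 0$.
By Eq.~(\ref{hyper}) this span has dimension one, so the pair
$\omega,\omega^*$ is unique and simple.

Conversely, let $\Gamma \geq 0$.
A mode of nonreal frequency would have $H = \sigma = 0$, and would therefore
minimize $H$ subject to $\sigma = 0$.
Its frequency would equal the Lagrange multiplier, which is real, a
contradiction.
For $|\ell| \geq 3$, the centrifugal terms $(1 \pm \ell)^2/r^2$ make the
energy strictly positive when $\sigma = 0$, which excludes nonreal
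frequencies.
The case $\ell = -2$ is equivalent to $\ell = 2$.
For $\ell = 0$ the term $T$ is absent.
A nonreal $\omega$ would then force $M = 0$, and $H = 0$ would force $Lb = 0$
by Eq.~(\ref{gap}), whence $a = b = 0$.
This last argument holds for either sign of $\Gamma$.

To determine the sign of $\Gamma$, we try $u = r\varphi/\sqrt\rho$ and
$v = \varphi$.
Since $(r\varphi,(L + T)r\varphi) = 9$, we have
$\rho\Gamma \leq 9 - 2D - I_2 - 2\sqrt\rho\,I_1$.
Equation~(\ref{mom1}) gives $I_2 \geq 3d/2$ and
$\rho I_1^2 \geq D(2I_2 - 1)$.
For $d \geq 1/3$ it follows that
\begin{equation} \label{trial}
\rho\Gamma \leq 9 - \tfrac72d - 2\sqrt{3d^2 - d} .
\end{equation}
The right side is negative for $d \geq 1.384$.
By Eq.~(\ref{basic}), this covers every $|g| \geq 8.7$.

For the other bounds in (ii), let $\|f\| = 1$ and apply Eq.~(\ref{Nagy}) to
$r^{1/3}f$ as a function of $r^{2/3}$.
Using H\"older's inequality and
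$K_m = \|f' + f/3r\|^2 + (m^2 - \frac19)\|f/r\|^2$, we obtain
\begin{equation} \label{GN}
\int|f|^4 \leq \frac{\|f' + f/3r\|\,\|f/r\|}{2\sqrt3\pi}
\leq \frac{2K_m[f]}{\gamma_m}, \qquad
\gamma_m \equiv 8\pi\sqrt{3m^2 - 1/3} .
\end{equation}
Here $\gamma_1 > 41$ and $\gamma_3 > 129$, and the former proves
$|g_M| > 20.5$.
Now let $\gamma \leq 8$.
From $2(k - \rho) = I \leq 2\gamma k/41$ we get
$k \leq (4 - \gamma/4\pi)^{1/2}/(1 - \gamma/41) < 2.3$.
Also $\mu \leq 3\rho - 4/\rho \leq \rho^2 \leq 4 - \gamma/4\pi$.
Equation~(\ref{GN}) gives
$\int n|f|^2 \leq 2\gamma(kK_m[f]/\gamma_1\gamma_m)^{1/2}$.
Bounding the square roots by their tangents at $K_3 = 5$ and $K_1 = 3$, we
find for normalized $u$ and $v$
\begin{equation}
\int n(|u|^2 + |v|^2 + |u + v|^2) \leq 3\int n(|u|^2 + |v|^2) \leq
0.028\gamma(K_3[u] + 5) + 0.065\gamma(K_1[v] + 3) .
\end{equation}
The uncertainty relation $K_m[f]\,\|rf\|^2 \geq (m + 1)^2$ then yields
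\begin{equation}
\Gamma \geq 8\sqrt{1 - 0.028\gamma} + 4\sqrt{1 - 0.065\gamma} - 8
+ \gamma/2\pi - 0.335\gamma .
\end{equation}
This concave function equals $4$ at $\gamma = 0$ and exceeds $0.4$ at
$\gamma = 8$, which completes the proof of (ii).

If $\rho \leq 1$, then $d \geq 3$, and $\Gamma < 0$ by Eq.~(\ref{trial}).
The growing mode has $H = 0$, so Eqs.~(\ref{master}) and (\ref{G016}) give
$0.135(\rho\,{\rm Im}\,\omega)^2 > 0.16$.
Since Eq.~(\ref{basic}) gives $\rho \leq 1$ for $|g| \geq 6\pi$, statement
(iii) follows.

We finally pass to the nonlinear evolution by the standard bootstrap
argument.
Write $\psi = e^{-i\mu t}(\psi_0 + z)$, with $z$ of odd parity like $\psi_0$.
This symmetry is conserved and selects even $\ell$.
Let $\Sigma^j$ be the domain of $(-\nabla^2 + r^2)^{j/2}$.
The Hessian of the conserved energy at $\psi_0$ is bounded on $\Sigma^1$ and
uniformly positive on a subspace of finite codimension.
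For such Hamiltonian systems, Lin and Zeng~\cite{LinZeng} proved that the
linear flow grows at most polynomially on a closed invariant complement of its
finite-dimensional stable and unstable subspaces.
When $\Gamma < 0$, there is therefore a largest growth rate $\kappa > 0$,
attained by a mode with $\ell \neq 0$, and the linear flow is
$O(e^{3\kappa t/2})$ on $\Sigma^1$.
The same bound holds on $\Sigma^3$, the domain of its generator.
The space $\Sigma^3$ is an algebra, so the nonlinear terms are
$O(\|z\|_{\Sigma^3}^2)$.

We take $z(0)$ to be the fastest mode with $L^2$ norm $\delta$, corrected by
$O(\delta^2)$ to keep $\|\psi\| = 1$.
Duhamel's formula and continuity in $t$ show that $z$ differs from the linear
solution by $O(\delta^2e^{2\kappa t})$ in $\Sigma^3$ as long as
$\delta e^{\kappa t} \leq 2\epsilon$, where $\epsilon$ is a small constant
independent of $\delta$.
At $t = \kappa^{-1}\ln(2\epsilon/\delta)$, the components with $\ell \neq 0$
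thus have norm at least $\epsilon$.
This proves (iv).

In conclusion, the quadrupole instability of a singly quantized vortex in a
2D attractive BEC is decided exactly by the sign of $\Gamma$.
It first appears between $|g| = 4$ and $8.7$, consistent with the numerical
value $7.79$, and it is present at every coupling from $8.7$ up to the
monopole collapse.
We have not proved that $\Gamma$ changes sign only once between $4$ and
$8.7$.
The dipole channel, three-dimensional traps, and the split-merge cycles
reported in Ref.~\cite{SU} also lie outside the present analysis.

\end{document}
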